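\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbb I}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\tO}{\widetilde O}

\title{A Fibonacci Law for the Regret of Learning Fixed Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
An intermediary who quotes prices to $d$ agents, and learns only whether all of them accept, is maximizing the product of a known margin and an unknown $d$-variate distribution function. For two agents and the usual affine margin, the optimal regret was recently shown to be $\widetilde\Theta(T^{2/3})$, as for a single agent. We study how this rate depends on the number of agents and on the margin.

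For Lipschitz margins, we prove that the optimal regret exponent lies between $\theta_d$ and $\theta_{d+1}$, where $\theta_d=(3\Phi_d-1)/(4\Phi_d-1)$ and $\Phi_d$ is the $d$-th Fibonacci number. Its distance from $3/4$ is therefore $\Theta(\varphi^{-d})$, with $\varphi$ the golden ratio. For two agents, the $T^{2/3}$ rate holds for margins with a Lipschitz gradient and fails in every rougher H\"older class. The Lipschitz exponent lies in $[13/19,23/33]$, so neither of the known bounds $2/3$ and $7/10$ is tight. All our upper bounds hold against adaptive adversaries.
\end{abstract}

\tableofcontents

\section{Introduction}

Many deals close only if every participant agrees. An intermediary quotes a price to each of $d$ buyers and sellers, and keeps a margin when all of them accept. With one buyer and one seller, this is bilateral trade~\cite{MS83}. If the distribution of valuations is unknown, good quotes must be learned from past outcomes.

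After reflecting the buyers' coordinates, the valuations in round $t$ form a point $X_t\in[0,1]^d$ and the quotes form a point $x_t$. The learner sees only $\ind\{X_t\le x_t\}$. The expected reward of $x$ is
\[
r(x)=g(x)F(x),
\]
where $F$ is the cumulative distribution function (CDF) of $X_t$ and $g$ is the known margin. Plain profit gives an affine $g$. Taxes, fees and nonlinear utilities give other Lipschitz margins.

For one agent, the optimal regret over $T$ rounds has order $T^{2/3}$~\cite{KL03}. Castiglioni, Lunghi and Marchesi~\cite{CLM26c} proved the same rate, up to logarithms, for profit in bilateral trade. Br\"ustle, Di Gregorio, Fusco and Leonardi~\cite{BDFL26} obtained it against an oblivious adversary. Both works use the affine margin. For Lipschitz margins, the best published upper bounds are $\tO(T^{7/10})$ for $d=2$~\cite{CLM26b} and $\tO(T^{3/4})$ for $d\ge3$~\cite{CLM26a}, and the best lower bound is the one for a single agent.

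It is asked in~\cite{CLM26c} whether the $T^{2/3}$ rate extends to more agents, and whether it extends to Lipschitz margins. It is asked in~\cite{CLM26b} whether the two-agent exponent is $2/3$ or $7/10$, and whether $3/4$ is reached in some dimension. These are parts of one question:
\begin{quote}
\emph{How does the optimal regret depend on the number of agents and on the regularity of the margin?}
\end{quote}
Let $\Phi_0=0,\Phi_1=\Phi_2=1,\Phi_3=2,\dots$ be the Fibonacci numbers, and set
\[
\theta_d=\frac{3\Phi_d-1}{4\Phi_d-1}=\frac34-\frac1{4(4\Phi_d-1)}.
\]
Thus $\theta_2,\theta_3,\theta_4,\theta_5$ equal $2/3,\ 5/7,\ 8/11,\ 14/19$.

\begin{theorem}[Informal version of Theorem~\ref{thm:dim}]
With $d$ agents and Lipschitz margins, the optimal regret lies between $T^{\theta_d-o(1)}$ and $T^{\theta_{d+1}+o(1)}$.
\end{theorem}

The upper bound for $d$ agents equals the lower bound for $d+1$. The exponent never reaches $3/4$, and its distance from $3/4$ is determined up to an absolute constant factor. The loss begins already with two agents.

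\begin{theorem}[Informal version of Theorem~\ref{thm:two}]
With two agents, the $T^{2/3}$ rate holds over the H\"older class of order $\gamma\in[1,2]$ if and only if $\gamma=2$. For Lipschitz margins, the optimal exponent lies in $[13/19,23/33]\approx[0.684,0.697]$.
\end{theorem}

The hard two-agent margin is ordinary profit subject to an arbitrarily small tax. We also show that, for every margin and in every dimension, adversarial valuations do not increase an exponent that is at least $1/2$.

We do not determine the exact Lipschitz exponent for any $d\ge2$. Our upper bounds cover multilateral profit, but our lower bounds use non-affine margins.

\subsection{Challenges and Techniques}

\subsubsection{Exploration as a Design Problem}
Fix a reference distribution and a precision $1/n$. The learner needs cheap queries that detect every perturbation raising the CDF at a near-optimal action. Since rewards are Lipschitz after a change of coordinates, the cost of a query is at most proportional to its distance from the near-optimal set. That set is otherwise arbitrary.

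\subsubsection{Where the Fibonacci Numbers Come From}
A perturbation can remove mass only where the reference has some, and about $n$ dyadic boxes describe those places. It can add mass anywhere. To bound the mass added to a box that is thin in $k$ coordinates, we query around a near-optimal action that dominates the box. Monotonicity makes one more coordinate free. Hence the resolution $m_k$ that we can afford at order $k$ depends on orders $k+2,k+3,\dots$, but not on order $k+1$. This gives the recursion $m_k=m\cdot m_{k+2}\cdots m_d$, whose exponents are Fibonacci numbers. The lower bound realizes the same recursion with nested antichains.

\subsubsection{Sampling Sparse Linear Models}
Once the added mass is bounded, a linear model with small pointwise error remains. In a general linear model with $N$ features, such an error can be amplified by a power of $N$. We prove that if each action involves few features, about $N$ queries suffice and the amplification is only $n^{o(1)}$.

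\subsubsection{Borrowing Mass}
A narrow spike in a CDF needs negative mass that the reference may not have. Our lower bounds first add a function that vanishes on the near-optimal set and has a large positive mixed derivative in the right place. The spike spends this borrowed mass, which can be noticed only by playing suboptimal actions.

\subsection{Related Work}

\paragraph{Learning fixed prices}
Regret in bilateral trade was first studied for gains from trade~\cite{CCCFL21}. Besides the works above, recent results on profit cover general mechanisms~\cite{DDFS26} and finitely supported valuations with many agents~\cite{BCLM26}. We take dyadic decompositions and monotone search from~\cite{CLM26a}, and the estimation of local CDF differences from~\cite{CLM26b}. Section~\ref{sec:smooth} adapts the localized sampling argument of~\cite{BDFL26}, which is related to the rerouting of~\cite{CLM26c}.

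\paragraph{Adversarial decision making}
Our algorithm is exploration by optimization~\cite{LS20}, in the high-probability form of~\cite{FRSS22}. That stochastic and adversarial regret are governed by similar quantities for convex model classes goes back to~\cite{FRSS22,FGH23}. We give short direct proofs of the statements we need.

\paragraph{Other tools}
The refinement in Section~\ref{sec:sparse} is in the spirit of low threshold-rank decompositions~\cite{ABS15}, and it yields a block factorization of entropy~\cite{CP21}. Section~\ref{sec:lip} was suggested by the positive cycles of Pach and Tardos~\cite{PT06}. The cancellation in Section~\ref{sec:lowerd} is a form of sparse-grid approximation~\cite{Smo63}.

\section{Preliminaries}

\subsection{The Learning Problem}
A \emph{margin} is a known Lipschitz function $g:[0,1]^d\to[-1,1]$ with $g(0)\ge0$. In round $t\le T$, the environment picks $X_t\in[0,1]^d$ and the learner simultaneously picks $x_t$. The learner observes $Y_t=\ind\{X_t\le x_t\}$ and earns $r_t(x_t)$, where $r_t(x)=g(x)\ind\{X_t\le x\}$.

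In the \emph{stochastic} setting, the $X_t$ are independent with an unknown law $\mu$. We write $F_\mu$ for its CDF and $r_\mu=gF_\mu$. The regret is $T\sup r_\mu-\E\sum_t r_\mu(x_t)$, and $R^*_T(g)$ is its minimax value. In the \emph{adversarial} setting, $X_t$ may depend on the past, and the regret is $\E\sup_x\sum_t(r_t(x)-r_t(x_t))$. Adversarial upper bounds imply stochastic ones.

The class $C^1$ consists of the Lipschitz functions. For $1<\gamma\le2$, the class $C^\gamma$ consists of the functions whose gradient is $(\gamma-1)$-H\"older. Constants may depend on $d$ and on the relevant norm of $g$.

\subsection{Discretizing the Prices}
Our algorithm plays on $\cX=\{0,1/T,\dots,1\}^d$. If $g(x)\ge0$, rounding $x$ up to $\cX$ loses $O(1/T)$ per round. If $g(x)<0$, the origin is at least as good as $x$. So it suffices to compete with $\cX$. Rounding $X_t$ up does not affect the feedback on $\cX$, so in the upper bounds all distributions live on $\cX$.

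For a reference distribution $\bar\mu$, we write $\bar F=F_{\bar\mu}$, $r^*=\max_\cX r_{\bar\mu}\ge0$ and $\gap=r^*-r_{\bar\mu}$. We use the squared Hellinger distance
\[
h(u,v)=1-\sqrt{uv}-\sqrt{(1-u)(1-v)}.
\]
It is convex, $\sqrt h$ is a metric, and $(u-v)^2\le2h(u,v)$.

\section{Main Theorems and Proof Roadmap}

\begin{theorem}\label{thm:dim}
Let $d\ge2$. Every margin admits an algorithm with adversarial regret $T^{\theta_{d+1}+o(1)}$. For every $T$, some $1$-Lipschitz margin has $R^*_T(g)\ge T^{\theta_d-o(1)}$.
\end{theorem}

\begin{theorem}\label{thm:two}
Let $d=2$.
\begin{enumerate}
\item[(a)] Every margin in $C^2$ admits an algorithm with adversarial regret $\tO(T^{2/3})$.
\item[(b)] Every margin admits an algorithm with adversarial regret $\tO(T^{23/33})$.
\item[(c)] For $\gamma\in[1,2)$ and $\eta\in(0,1]$, there is a function $\tau\ge0$ of $C^\gamma$ norm $O(\eta)$ such that $g(x)=(1-x_1-x_2)(1-\tau(x_1-x_2))$ satisfies
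\[
R^*_T(g)=\Omega\bigl(T^{(10+3\gamma)/(14+5\gamma)}/\log^2T\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:adv}
Let $\alpha\in[1/2,1)$. In any dimension, a margin with $R^*_T(g)=O(T^\alpha)$ admits an algorithm with adversarial regret $\tO(T^\alpha)$.
\end{theorem}

Section~\ref{sec:alg} presents the algorithm and analyzes it given certificates, which it treats as a black box. Section~\ref{sec:designs} reduces certificates to query designs on a grid. Section~\ref{sec:sparse} proves the sampling theorem for sparse models, and Section~\ref{sec:construct} builds the designs. Section~\ref{sec:lower} builds the hard instances. Section~\ref{sec:proofs} assembles the proofs.

\section{The Learning Algorithm}\label{sec:alg}

\begin{definition}[Certificate]
A \emph{$\Gamma$-certificate} for $\bar\mu$ is a function $W:\cX\to[0,\infty)$ with $\sum_xW(x)\le\Gamma$ and $\sum_xW(x)\gap(x)\le\Gamma^2/T$ such that, for all $\mu$ and all $a\in\cX$,
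\[
r_\mu(a)-r^*\le\frac\Gamma T+\sum_xW(x)\,h\bigl(F_\mu(x),\bar F(x)\bigr).
\]
\end{definition}

\begin{algorithm}[ht]
\caption{Exploration by optimization, with parameter $\Gamma$}\label{alg}
\begin{algorithmic}[1]
\State Let $q_1$ be uniform on $\cX$
\For{$t=1,\dots,T$}
\State Choose distributions $p$ and $(q^{x,y})_{x\in\cX,y\in\{0,1\}}$ on $\cX$, with $q^{x,y}\ge1/(T|\cX|)$, minimizing
\[
\max_{a,X\in\cX}\sum_xp(x)\Bigl[g(a)\ind\{X\le a\}-g(x)\ind\{X\le x\}+4\Gamma\Bigl(\frac{q_t(a)}{q^{x,\ind\{X\le x\}}(a)}-1\Bigr)\Bigr]
\]
\State Play $x_t\sim p$, observe $Y_t$, and set $q_{t+1}=q^{x_t,Y_t}$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:cert}
Suppose that $\Gamma\ge\sqrt T$ and that every $\bar\mu$ has a $\Gamma$-certificate. Against any adversary, with probability $1-\delta$, Algorithm~\ref{alg} satisfies $\sup_x\sum_t(r_t(x)-r_t(x_t))=O(\Gamma\log(T/\delta))$.
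\end{theorem}

\begin{proof}
We first show that the minimum in each round is at most $10\Gamma/T$. In the variables $p(x)$ and $p(x)q^{x,y}(a)$, the objective is convex and continuous on a compact convex set. By the minimax theorem, it suffices to answer an arbitrary distribution of $(a,X)$.

Let $\pi$ be the law of $a$, let $\bar\mu$ be the law of $X$, and let $\mu_a$ be the law of $X$ given $a$. Put $\mathcal I(x)=\E_a h(F_{\mu_a}(x),\bar F(x))$. Take a certificate $W$ for $\bar\mu$, and let $p$ be $W/\Gamma$ completed by an atom at a point of zero gap. The first two terms of the objective have expectation at most $2\Gamma/T+\sum_xW(x)\mathcal I(x)$.

Fix $x$. Let $\pi(a,y)$ be the joint law of $a$ and $y=\ind\{X\le x\}$, and set
\[
Z_y=\sum_a\sqrt{q_t(a)\pi(a,y)},\qquad
q^{x,y}(a)=\frac1{T|\cX|}+\Bigl(1-\frac1T\Bigr)\frac{\sqrt{q_t(a)\pi(a,y)}}{Z_y}.
\]
If $Z_y=0$, take $q^{x,y}$ uniform. Then $\E[q_t(a)/q^{x,y}(a)]\le(Z_0^2+Z_1^2)/(1-1/T)$. With $v=Z_1^2/(Z_0^2+Z_1^2)$, Cauchy--Schwarz gives
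\[
Z_0^2+Z_1^2=\Bigl(\sum_a\sqrt{q_t(a)\pi(a)}\,\bigl(1-h(F_{\mu_a}(x),v)\bigr)\Bigr)^2\le1-\E_ah(F_{\mu_a}(x),v)\le1-\frac{\mathcal I(x)}4.
\]
The last step uses the triangle inequality for $\sqrt h$ and the convexity of $h$. So the third term contributes at most $8\Gamma/T-\sum_xW(x)\mathcal I(x)$, which proves the bound.

Now fix $a\in\cX$ and put $V_t=q_t(a)/q_{t+1}(a)$. Let $\E_t$ condition on the past and on $X_t$. Since $\log u\le u-1$,
\[
r_t(a)-\E_tr_t(x_t)\le10\Gamma/T-4\Gamma\log\E_tV_t.
\]
We have $\prod_tV_t\ge1/|\cX|$, and $\prod_tV_t/\E_tV_t$ has mean one. By Markov's inequality and a union bound, with probability $1-\delta/2$ we get $-\sum_t\log\E_tV_t\le\log(2|\cX|^2/\delta)$ for all $a$. Azuma's inequality replaces $\E_tr_t(x_t)$ by $r_t(x_t)$.
\end{proof}

\section{From Certificates to Query Designs}\label{sec:designs}

An \emph{instance} of size $n$, a power of two, consists of a measure $\lambda$ on $\{1,\dots,n\}^d$ of mass at most $n$ and an $O(1)$-Lipschitz cost $c$ on $\{0,\dots,n\}^d$. Its \emph{target set} is $G=\{c\le0\}$.

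A \emph{perturbation} is a signed measure $\nu$ such that $\lambda'=\lambda+\nu$ is nonnegative and has mass at most $n$. We write $H(x)=\nu((0,x])$. For sets $A^-\subseteq A\subseteq A^+$, nonnegativity of $\lambda'$ gives
\begin{equation}\label{eq:sandwich}
|\nu(A)|\le\max\{|\nu(A^-)|,|\nu(A^+)|\}+\lambda(A^+\setminus A^-).
\end{equation}

A \emph{design} is a weight function $w\ge0$ on the grid. Its \emph{price} is $\sum_xw(x)(1+\max\{c(x),0\})$. To \emph{query} a point is to add one to its weight. Let $\|H\|_w^2=\sum_xw(x)H(x)^2$. A design \emph{controls} a family of quantities if each is at most $n^{o(1)}(1+\|H\|_w)$ for every perturbation. Designs are combined by adding them.

\begin{lemma}\label{lem:reduce}
Let $\beta\ge0$. Suppose that every instance has a design of price $n^{1+\beta+o(1)}$ controlling $H(a)$ for $a\in G$. Then every $\bar\mu$ has a $\Gamma$-certificate with $\Gamma=T^{(2+\beta)/(3+\beta)+o(1)}$. If the $n^{o(1)}$ factors are polylogarithmic, so is the loss in $\Gamma$. If $d=2$ and $g\in C^2$, it suffices to treat instances in which the mixed differences of $c$ have total absolute value $O(n)$.
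\end{lemma}

\begin{proof}
We first stretch the axes. On each axis, add a dummy point below $0$ at which all CDFs vanish. On axis $i$, give the segment ending at the grid value $z$ the length $\frac12(\frac1{T+1}+\bar\mu\{X_i=z\})$. Extend all CDFs, and $\gap$, multilinearly. Each extended $F_\mu$ is a CDF on $[0,1]^d$. The marginals of the extended $\bar\mu$ have density at most $2$, and $\gap$ is $O(1)$-Lipschitz.

Let $\varepsilon_0=T^{-1/(3+\beta)}$, and fix a power of two $\varepsilon\in(\varepsilon_0,1]$. Let $\kappa(n)=n^{o(1)}$ be the factor in the control. Take the least $n$ with $n\varepsilon\ge8\kappa(n)+4d$, so that $n=\varepsilon^{-1-o(1)}$. Cut each stretched axis into $n$ equal parts and multiply masses by $n/2$. Then $\bar\mu$ becomes $\lambda$, with mass at most one in each slice, and $H=\frac n2(F_\mu-\bar F)$. Set $c=n(\gap-\varepsilon)-C_0$, where $C_0$ is large enough that points with $\gap\le\varepsilon$ round up into $G$. Take the design $w$ for this instance.

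Suppose that $a\in\cX$ has $\gap(a)\le\varepsilon$ and $F_\mu(a)-\bar F(a)\ge\varepsilon/2$. At its upward rounding, $H\ge n\varepsilon/4-d\ge2\kappa(n)$. Hence $\|H\|_w\ge1$. Distribute the weight of each point among the original grid points according to the interpolation coefficients, discard the dummy points, and call the result $w_\varepsilon$. By Jensen's inequality,
\[
n^2\sum_xw_\varepsilon(x)h(F_\mu(x),\bar F(x))\ge1.
\]
Also $\sum w_\varepsilon\le n^{1+\beta+o(1)}$ and $\sum w_\varepsilon\gap\le\varepsilon\, n^{1+\beta+o(1)}$.

Let $W=\sum_\varepsilon\varepsilon n^2w_\varepsilon$, where $n$ depends on $\varepsilon$. Then $\sum W\le\varepsilon_0^{-2-\beta-o(1)}$ and $\sum W\gap\le\varepsilon_0^{-1-\beta-o(1)}$, as required. If $r_\mu(a)-r^*>\varepsilon_0$, then $g(a)>0$, and
\[
F_\mu(a)-\bar F(a)\ge\gap(a)+r_\mu(a)-r^*.
\]
Choose $\varepsilon$ with the left side in $(\varepsilon/2,\varepsilon]$. The previous paragraph gives $\sum Wh\ge\varepsilon\ge r_\mu(a)-r^*$.

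For the last claim, on a cell with corners $00,01,10,11$ the mixed difference $\nabla_{12}$ satisfies
\[
\nabla_{12}(g\bar F)=g_{11}\nabla_{12}\bar F+(g_{11}-g_{01})(\bar F_{01}-\bar F_{00})+(g_{11}-g_{10})(\bar F_{10}-\bar F_{00})+\bar F_{00}\nabla_{12}g.
\]
Extend $g$ to the dummy points by its boundary values. If $g\in C^2$, the absolute values of each term sum to $O(1)$. Interpolating and passing to another grid do not increase this total.
\end{proof}

\section{Sampling Sparse Linear Models}\label{sec:sparse}

\begin{theorem}\label{thm:sparse}
Fix $q$ and $C$. Let $\Omega$ be a set of size at most $n^C$ with $q$ partitions, each having at most $N$ parts. There are weights $w$ on $\Omega$, of total at most $Nn^{o(1)}$, with the following property. Let $f=f_1+\dots+f_q$, where $f_i$ is constant on the parts of the $i$-th partition and $\|f_i\|_\infty\le n^C$. Then every $u:\Omega\to\mathbb R$ satisfies
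\[
\|u\|_\infty\le n^{o(1)}\bigl(1+\|u-f\|_\infty+\|u\|_w\bigr).
\]
\end{theorem}

It suffices to prove this with total weight $Nn^{\eta+o(1)}$, for each fixed $\eta>0$, along an arbitrary sequence of inputs with $n\to\infty$. In this section, $o(1)$ refers to that sequence, and constants may depend on $q,C,\eta$.

Given partitions $\cP_1,\dots,\cP_q$ and a nonempty $S\subseteq[q]$, let $\cP_S$ be the finest common coarsening of the $\cP_i$ with $i\in S$. Let $P_S$ be the matrix that averages over the parts of $\cP_S$. Write $\Ent$ for Shannon entropy, computed under the uniform distribution in the case of a partition. For a distribution $\rho$ on $\Omega$, set
\[
D(\rho\mid S)=\Ent(P_S\rho)-\Ent(\rho)=\mathrm{KL}(\rho\,\|\,P_S\rho).
\]
This is convex in $\rho$ and nondecreasing in $S$.

\subsection{Refining the Partitions}
Let $\vartheta=\eta/(2^{q+4}C)$. Among all refinements of the given partitions, choose $\cP_1,\dots,\cP_q$ minimizing
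\[
\sum_i\Ent(\cP_i)-\vartheta\sum_S\Ent(\cP_S).
\]
Comparison with the given partitions shows that $\sum_i\Ent(\cP_i)$ has grown by at most $\eta\log n/16$.

\begin{lemma}[Factorization]\label{lem:factor}
For all $\rho$ and $S$, we have $D(\rho\mid S)=O\bigl(\sum_{i\in S}D(\rho\mid\{i\})+\log\log n\bigr)$.
\end{lemma}

\begin{proof}
Suppose first that $\rho$ is uniform on a set $A$ of density $\alpha$. Since $(1-p)\log\frac1{1-p}\le p$, for every $S'$ we have
\[
\alpha D(\rho\mid S')\le\Ent(\ind_A\mid\cP_{S'})\le\alpha\bigl(D(\rho\mid S')+1\bigr).
\]
Split each $\cP_i$, $i\in S$, along $A$. This splits $\cP_S$ along $A$ and coarsens no $\cP_{S'}$. Minimality gives $\vartheta D(\rho\mid S)\le\sum_{i\in S}(D(\rho\mid\{i\})+1)$.

In general, binary expansion gives $\rho=\sum_{\ell\ge0}2^{-\ell}\ind_{A_\ell}$. Thus $\rho$ is a mixture of uniform distributions $\rho_\ell$ with weights $\alpha_\ell\le2^{-\ell}n^C$. These weights have entropy $O(\log\log n)$. Finally, for every $S'$,
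\[
0\le\sum_\ell\alpha_\ell D(\rho_\ell\mid S')-D(\rho\mid S')\le\Ent\bigl((\alpha_\ell)_\ell\bigr).\qedhere
\]
\end{proof}

\subsection{Long Products of Averages}
A \emph{word over $S$} is a possibly empty product of matrices $P_{S'}$ with $S'\subseteq S$. The sets $S'$ are its \emph{letters}.

\begin{lemma}[Mixing]\label{lem:mix}
Suppose that a word $M$ over $S$ can be cut into $k$ segments, the letters of each having union $S$. Then $M\le n^{O(1/k)+o(1)}P_S$ entrywise, uniformly in $M$.
\end{lemma}

\begin{proof}
Write $M=P_{S_1}\cdots P_{S_r}$. Let $a,b$ lie in a part $B$ of $\cP_S$, and assume $M(a,b)\ge1/|B|$. Run the chain with these transitions from $a$, conditioned to end at $b$. Let $\rho_j$ be its law at time $j$, and put
\[
u_j=D(\rho_j\mid S_j),\qquad v_j=D(\rho_{j-1}\mid S_j).
\]
Since $P_{S_j}\rho_j=P_{S_j}\rho_{j-1}$, we have $\Ent(\rho_{j-1})-\Ent(\rho_j)=u_j-v_j$. The first and last laws are point masses, so $\sum u_j=\sum v_j$.

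The relative entropy of the conditioned chain with respect to the unconditioned one is $\log(1/M(a,b))$. In the chain rule, step $j$ contributes at least $u_j$ by convexity. Hence $\sum u_j\le\log(1/M(a,b))\le C\log n$. So on some segment, $\sum(u_j+v_j)\le2C\log n/k$.

Let $A_j$ be the union of the letters of this segment up to time $j$. At its first time, $D(\rho_j\mid A_j)=u_j$. Afterwards,
\[
D(\rho_j\mid A_j)=D(\rho_{j-1}\mid A_j)+u_j-v_j.
\]
The set $A_j$ grows at most $q$ times. When it grows, Lemma~\ref{lem:factor} gives
\[
D(\rho_{j-1}\mid A_j)=O\bigl(D(\rho_{j-1}\mid A_{j-1})+v_j+\log\log n\bigr).
\]
Thus, at the last time $j$ of the segment,
\[
\log|B|-\Ent(\rho_j)=D(\rho_j\mid S)=O(\log n/k+\log\log n).
\]
The lemma follows, because $\Ent(\rho_j)=\sum_{i>j}(u_i-v_i)\le\log(1/M(a,b))$.
\end{proof}

\subsection{Reproducing the Model by Averages}
A \emph{bundle over $S$} is a direct sum, over the parts $B$ of $\cP_S$, of spaces of functions supported on $B$. The largest of their dimensions is its \emph{rank}, which we require to be $n^{o(1)}$.

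A matrix is \emph{$S$-tame} if its entries are bounded in absolute value by those of $n^{o(1)}$ times an average of words over $S$. It is \emph{led by $S'$} if, in addition, all these words have leftmost letter $S'$ and its range lies in a bundle over $S'$. Tame matrices have $\ell_\infty$ operator norm $n^{o(1)}$. They are closed under finite sums and products. Multiplying by the indicator of a set preserves bundles and both properties of matrices.

\begin{lemma}[Reproduction]\label{lem:repro}
Fix $S$, a constant $C'$, and a bundle $E_{S'}$ over each nonempty $S'\subseteq S$. There are a set $\Omega'$ of density $1-o(1)$ and $S$-tame matrices $X_{S'}$, each led by $S'$, such that every $f=\sum_{S'}f_{S'}$ with $f_{S'}\in E_{S'}$ satisfies
\[
\Bigl\|\ind_{\Omega'}f-\sum_{S'}X_{S'}f\Bigr\|_\infty\le n^{-C'}\max_{S'}\|f_{S'}\|_\infty .
\]
\end{lemma}

\begin{proof}
We use induction on $|S|$.

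\emph{Projecting onto one bundle.} Let $E$ be a bundle over $S$ of rank $r$. On each part $B$, take an Auerbach basis $(e_j)$ for the normalized $L^1(B)$ norm. By Hahn--Banach, the dual functionals are given by functions bounded by one. We obtain a projection $\Pi$ onto $E$ with $|\Pi(a,b)|\le\ell(a)P_S(a,b)$, where $\ell=\sum_j|e_j|$ has mean at most $r$. After zeroing the rows with $\ell>r\log n$, which have density $o(1)$, the matrix is led by $S$. This settles $|S|=1$.

\emph{Cyclic elimination.} Let $|S|\ge2$, and assume for now that $f_S=0$. We maintain components $y_{S'}$, for $S'\subsetneq S$, each in a bundle over $S'$. Initially $y_{S'}=f_{S'}$. We cycle through the indices $j\in S$.

At step $t$, with index $j$, apply the lemma for $S\setminus\{j\}$ and $C'+2$ to the current bundles with $j\notin S'$. It gives $\Omega_t$ and matrices $X^t_{S'}$. Put $R_t=\sum_{S'}X^t_{S'}$ and $T_t=\ind_{\Omega_t}-R_t$, and update
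\[
y_{S'}\leftarrow\ind_{\Omega_t}y_{S'}\quad(j\in S'),\qquad
y_{S'}\leftarrow-X^t_{S'}\sum_{S''\ni j}y_{S''}\quad(j\notin S').
\]
The new components lie in bundles, and their sum approximates $T_t$ applied to the old sum. After a bounded number of steps, let $U_t=T_t\cdots T_1$. The components then sum to $U_tf$, up to an error of at most $n^{-C'-2+o(1)}\max\|f_{S'}\|_\infty$.

\emph{The remainder has low rank.} Let $Z$ be the linear map that updates the vector of components over $2k$ cycles. Expand it as a sum over sequences of labels $S'$. At a step with index $j$, the current label must contain $j$. It either stays, or jumps to a label not containing $j$ and contributes a word led by the new label. Labels are proper subsets of $S$, so a jump occurs in every cycle. Hence the letters contributed in any two consecutive cycles have union $S$.

Fix $\xi>0$. By Lemma~\ref{lem:mix}, if $k$ is large enough, the entries of $Z$ on each part $B$ of $\cP_S$ are at most $n^{\xi+o(1)}/|B|$ in absolute value. Its Frobenius norm there is at most $n^{2\xi}$. So on $B$, the map $Z$ is the sum of a matrix of rank at most $n^{6\xi}$ and one of spectral norm at most $n^{-\xi}$. A product of $s$ such maps is the sum of a matrix of rank at most $sn^{6\xi}$ and one of spectral norm at most $n^{-\xi s}$.

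Take $s>(C+C'+2)/\xi$, run $2ks$ cycles, and let $U$ be the last $U_t$. Then $Uf$ is within $n^{-C'-1}\max\|f_{S'}\|_\infty$ of a fixed space of rank $O(n^{6\xi})$ over $S$. To allow $f_S\ne0$, add $U(E_S)$ to this space. Now let $\xi\to0$ slowly enough that all the $o(1)$ bounds persist. The space becomes a bundle $E$ over $S$.

\emph{Conclusion.} Let $\Pi$ be the projection onto $E$ constructed above. Let $\Omega'$ consist of its retained rows that lie in every $\Omega_t$. Set
\[
X_S=\ind_{\Omega'}\Pi U,\qquad X_{S'}=\ind_{\Omega'}\sum_tX^t_{S'}U_{t-1}\quad(S'\subsetneq S),
\]
where $U_0=I$ and undefined $X^t_{S'}$ are zero. Since $\ind_{\Omega'}(I-U)=\ind_{\Omega'}\sum_tR_tU_{t-1}$, we get
\[
\ind_{\Omega'}f-\sum_{S'}X_{S'}f=\ind_{\Omega'}(I-\Pi)Uf.
\]
The matrix $\ind_{\Omega'}(I-\Pi)$ is tame and vanishes on $E$, which gives the claimed bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sparse}}
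It suffices to obtain the bound on $|u(a)|$ for half of the points $a$. We can then repeat on the remaining points, $O(\log n)$ times in all, and add the weights.

Apply Lemma~\ref{lem:repro} with $S=[q]$ and $C'=C$. Let $E_{\{i\}}$ be the functions constant on the parts of $\cP_i$, and let the other bundles be zero. With $K=\sum X_{S'}$, every $a\in\Omega'$ satisfies
\[
|u(a)|\le|Ku(a)|+n^{o(1)}\|u-f\|_\infty+1.
\]
Let $s(a)$ be the size of the smallest part containing $a$ among $\cP_1,\dots,\cP_q$. Words are doubly stochastic, so a nonempty word has entries at most $1/s(a)$ in row $a$. Therefore $|Ku(a)|^2\le n^{o(1)}\sum_bu(b)^2/s(a)$.

By the entropy bound and Markov's inequality, for at least $7/8$ of the points the refinement shrank each part by a factor of at most $n^{\eta/2}$. Only an $o(1)$ fraction of the points lie in an original part smaller than $|\Omega|/(Nn^{\eta/2})$. So at least half of all points lie in $\Omega'$ and have $s(a)\ge|\Omega|/(Nn^\eta)$. The uniform weight $w=Nn^\eta/|\Omega|$ works for them.\qed

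\section{Constructing the Designs}\label{sec:construct}

Fix an instance. Since $H$ vanishes at points with a zero coordinate, we assume that $G$ contains none. A point within distance $t$ of $G$ costs $O(t)$.

\subsection{Arbitrary Dimension}

\begin{proposition}\label{prop:general}
Every instance has a design of price $n^{2-1/\Phi_{d+1}+o(1)}$ controlling $H$ on $G$.
\end{proposition}

Let $m$ be the largest power of two with $m^{\Phi_{d+1}}\le n$. For $2\le k\le d$, put $m_k=m^{\Phi_{d+1-k}}$ and $t_k=n/m_k$, so that $t_2\le\dots\le t_d$. From $\Phi_1+\dots+\Phi_j=\Phi_{j+2}-1$ and $k\Phi_{d+1-k}\le\Phi_{k+1}\Phi_{d+1-k}\le\Phi_{d+1}$, we get
\begin{equation}\label{eq:fib}
\prod_{p=k+2}^dm_p=\frac{m_k}m,\qquad\prod_{p=2}^dm_p\le\frac nm,\qquad m_k^k\le n.
\end{equation}

The binary expansion of $a_i$ splits $(0,a_i]$ into dyadic intervals, which we call its \emph{pieces}. For a power of two $t$, the \emph{$t$-interval} of $a_i$ is $(t\lfloor a_i/t\rfloor,\,t\lfloor a_i/t\rfloor+t]$. The pieces shorter than $t$ lie inside it, and the other pieces lie below it. The \emph{$t$-cube} of $a$ in a set $S$ of coordinates is the product of the $t$-intervals of the $a_i$, $i\in S$.

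A dyadic box in the coordinates $S$ is \emph{light} if the marginal of $\lambda$ on $S$ gives it mass at most one. Otherwise it is \emph{heavy}. Each point lies in $O(\log^dn)$ dyadic boxes, so there are $\tO(n)$ heavy boxes.

\begin{lemma}[Added mass in light prisms]\label{lem:light}
A design of price $\tO(n^2/m)$ controls $\lambda'(J\times(0,a_{S^c}])$ for all $a\in G$, all $S$ with $k=|S|\ge2$, and all light dyadic boxes $J$ inside the $t_k$-cube of $a$ in $S$.
\end{lemma}

\begin{proof}
We use downward induction on $k$. We may enlarge $J$ to a maximal light dyadic box inside the cube. Such a box is either the whole cube or half of a heavy box. By~\eqref{eq:fib}, there are $\tO(n)$ of them in total.

Consider a maximal box $J$, an ordering $i_{k+1},\dots,i_d$ of the other coordinates, and a choice of $t_p$-interval in coordinate $i_p$ for each $p\ge k+2$. Among the points of $G$ that have these intervals and whose $t_k$-cube contains $J$, choose $a'$ with the largest coordinate $i_{k+1}$. If $k=d$, choose any such point. Query the $2^k$ upper corners of the prism $J\times(0,a'_{S^c}]$. These are within distance $t_k$ of $a'$, so the total price is
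\[
\tO\Bigl(n\cdot\prod_{p\ge k+2}m_p\cdot t_k\Bigr)=\tO(n^2/m).
\]
The queried values determine the $\nu$-mass of the prism. Since $J$ is light, they control its $\lambda'$-mass.

Now split $J\times(0,a_{S^c}]$ into $O(\log^dn)$ boxes according to the pieces of the other coordinates. For one such box, order these coordinates $i_{k+1},\dots,i_d$ so that the lengths of the pieces satisfy $\delta_{k+1}\le\dots\le\delta_d$.

Suppose that $\delta_p<t_p$ for some $p>k$. The product of $J$ with the $p-k$ shortest pieces is a light box inside the $t_p$-cube of $a$. So the box is controlled by induction.

Otherwise, take the point $a'$ chosen for this ordering and for the intervals of $a$. For $p\ge k+2$, the piece in coordinate $i_p$ lies below the $t_p$-interval common to $a$ and $a'$. In coordinate $i_{k+1}$, the point $a'$ is at least $a$. So the box lies in $J\times(0,a'_{S^c}]$.
\end{proof}

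\begin{proof}[Proof of Proposition~\ref{prop:general}]
Sort the sides of a dyadic box so that their lengths satisfy $\delta_1\le\dots\le\delta_d$, breaking ties by coordinate. Call the box \emph{small} if, for some $k\ge2$, we have $\delta_k<t_k$ and its $k$ shortest sides form a light box. Call it \emph{regular} otherwise.

For $a\in G$, split $(0,a]$ into products of pieces. By Lemma~\ref{lem:light}, $|\nu(B)|\le\lambda'(B)+1$ is controlled for each small box $B$ in this decomposition. Let $f(a)$ be the total $\nu$-mass of the regular ones. Then $|H-f|$ is controlled on $G$.

We count the regular boxes of the whole grid. Given one, let $k\ge2$ be the largest index with $\delta_k<t_k$, and let $k=1$ if there is none. Its $k$ shortest sides form a heavy box or a single interval, so there are $\tO(n)$ choices for them. The others have $\delta_p\ge t_p$, so by~\eqref{eq:fib} there are $O(n/m)$ choices for them. The total is $N=\tO(n^2/m)$.

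Fix $\eta>0$ and a power of two $b=\Theta(n^\eta)$. Classify boxes by the integers $j_i$ for which side $i$ has length in $[b^{j_i},b^{j_i+1})$. The number of classes is bounded. The contribution of one class to $f(a)$ is at most $2n$ in absolute value and depends only on the vector $(\lfloor a_i/b^{j_i}\rfloor)_i$. A given box occurs for at most $b^d$ such vectors. Merge the vectors for which no regular box of the class occurs. The contribution is then constant on the parts of a partition of $G$ with at most $Nb^d+1$ parts.

Theorem~\ref{thm:sparse}, with $u=H$, gives weights on $G$ of total $n^{2+d\eta+o(1)}/m$ that complete the control of $H$. Let $\eta\to0$ slowly.
\end{proof}

\subsection{Two Agents and Smooth Margins}\label{sec:smooth}

\begin{proposition}\label{prop:smooth}
Let $d=2$, and suppose that the mixed differences of $c$ have total absolute value $O(n)$. Then a design of price $O(n\log n)$ controls $H$ on $G$, with a logarithmic factor.
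\end{proposition}

\begin{proof}
Let $\omega=\lambda+|\nabla_{12}c|$, a measure of mass $O(n)$. For each dyadic interval $I$ of columns, cut the rows greedily into blocks $[j_0,j_1]$ with $\omega(I\times(j_0,j_1])\le1$. There are at most $1+\omega(I\times(0,n])$ blocks for $I$, and $O(n\log n)$ in total.

For $j$ in such a block, let $\sigma_I(j)$ be a fixed minimizer of $c(\cdot,j_0)$ over $I$. Differences of $c$ between columns of $I$ change by at most one along the block. So $c(\sigma_I(j),j)\le1$ whenever $(i,j)\in G$ for some $i\in I$.

For $(i,j)\in G$, telescope $H(i,j)$ along the columns $\sigma_I(j)$, where $I$ runs through the dyadic intervals containing $i$, and end at column $0$. Each of the $O(\log n)$ terms is $\pm\nu(I'\times(0,j])$. Here $I'\subseteq I$ is the interval between the columns chosen for $I$ and for one of its halves, or the interval $(0,\sigma_I(j)]$ for the root.

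The interval $I'$ is constant on each intersection of a block for $I$ with a block for that half, or on each block for the root. There are $O(n\log n)$ such row ranges. In each, query the nonzero endpoints of $I'$ in the first and last rows where they cost at most one. By~\eqref{eq:sandwich}, this controls every term.
\end{proof}

\subsection{Two Agents and Lipschitz Margins}\label{sec:lip}

\begin{proposition}\label{prop:lip}
For $d=2$, every instance has a design of price $\tO(n^{13/10})$ controlling $H$ on $G$, with a logarithmic factor.
\end{proposition}

\begin{proof}
Let $s=\Theta(n^{3/10})$ be a power of two, and let $\hat a$ be the point $a$ rounded up to the lattice $s\mathbb Z^2$.

For each dyadic interval $I$ of length at most $s$, consider the rows $y$ for which $I\times\{y\}$ comes within distance $s$ of $G$. Group them by the integer part of $\lambda(I\times(0,y])$. Query both endpoints of $I$ in the first and last rows of each group. Do the same with the axes exchanged. The price is $O(ns\log n)$. By~\eqref{eq:sandwich}, we control $|H(a)-H(\hat a)|$ for $a\in G$, since this difference is a sum of $O(\log n)$ such strips.

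Let $K=\lceil\sqrt n/s\rceil$. Split the lattice into strips of $K$ columns. Cut each strip greedily into blocks of at most $K$ rows, each spanning a rectangle of $\lambda$-mass at most one. There are $O(n)$ blocks.

In each block, scan the points $\hat a$, $a\in G$, from the bottom row to the top row, and from right to left within a row. Keep a point unless it is the upper-left corner of a rectangle whose other three corners were kept. An upper-left corner is scanned after the other three, so the kept points contain no rectangle. By the K\H ov\'ari--S\'os--Tur\'an theorem~\cite{KST54}, a rectangle-free subset of a $K\times K$ grid has $O(K^{3/2})$ points.

For each kept point, query one $a\in G$ that rounds to it. The price is $O(nK^{3/2})=O(n^{13/10})$, and $|H|$ is now controlled at all kept points. For a discarded point $z$, its rectangle has $\nu$-mass at least $-1$. Naming the other corners by compass direction,
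\[
H(z)\le H(z_{\rm NE})+H(z_{\rm SW})-H(z_{\rm SE})+1.\qedhere
\]
\end{proof}

\section{Constructing the Hard Instances}\label{sec:lower}

In this section, $\gap$ is measured against the best action in $[0,1]^d$ under the reference $\bar\mu$. Both constructions use the following standard argument.

\begin{lemma}\label{lem:test}
Let $(\mu_a)$ be a finite family of distributions and $(\cS_a)$ a family of sets of actions. Let $a$ be uniformly random, and let $\varepsilon,I>0$ satisfy $I\varepsilon\le1/16$. Suppose that:
\begin{enumerate}
\item[(i)] each action lies in $\cS_a$ with probability at most $1/4$;
\item[(ii)] under $\mu_a$, each action outside $\cS_a$ is at least $\varepsilon$ below the optimum;
\item[(iii)] each action $x$ has $\E_a\mathrm{KL}\bigl(\mathrm{Ber}(\bar F(x))\,\|\,\mathrm{Ber}(F_{\mu_a}(x))\bigr)\le I(\varepsilon+\gap(x))$.
\end{enumerate}
Then $R_T^*(g)=\Omega(\min\{\varepsilon T,1/I\})$.
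\end{lemma}

\begin{proof}
By shortening the horizon, we may assume $I\varepsilon T\le1/16$. If the regret under $\bar\mu$ is at least $\varepsilon T$, we are done. Otherwise, the laws of the history under $\bar\mu$ and $\mu_a$ have average relative entropy at most $2I\varepsilon T\le1/8$. By Pinsker's inequality, their average total variation distance is at most $1/4$. So on average, at most half of the rounds under $\mu_a$ are spent in $\cS_a$.
\end{proof}

\subsection{Arbitrary Dimension}\label{sec:lowerd}

Let $d\ge3$ and let $\ell$ be large. Put $b=2^\ell$, $m=b^\ell$ and $n=m^{\Phi_d}$. Both $b^{O(1)}$ and $d^{O(\ell)}$ are $n^{o(1)}$.

\paragraph{The grid.}
The coordinate $x_0$ ranges over $\{0,\dots,n-1\}$. The coordinates $x_1,\dots,x_{d-1}$ are integers written in base $db$. Starting from the most significant, digit positions are grouped into \emph{levels} $d-1,d-2,\dots,2$. The levels $\ge k$ comprise the first $\ell\Phi_{d-k}$ positions, so one level may be empty. At a position of level $k$, only $x_1,\dots,x_k$ have a digit.

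Such a position is \emph{legal} if the digits of $x_1,\dots,x_{k-1}$ lie in $\{0,\dots,b-1\}$ and all $k$ digits sum to $(k-1)(b-1)$. We call the first $k-1$ digits \emph{free}. Let $\cQ_k$ be the set of points that are legal at all levels $\ge k$. Thus $\cQ_d$ is the whole grid. Let $G=\cQ_2$. For $a\in G$, let $\kappa_k(a)$ be the box of points that agree with $a$ at all levels $\ge k$.

Coordinate $i\ge1$ has $\ell\Phi_{d-i-1}$ free digits. So the coordinates after $x_k$ have $\ell(\Phi_{d-k}-1)$ free digits in total. In particular, $|G|=n^2/m$.

\begin{lemma}[Hidden spikes]\label{lem:spikes}
There are a set $P$ of $n^{1+o(1)}$ grid points and functions $H_a$, $a\in G$, with the following properties.
\begin{enumerate}
\item[(i)] $H_a$ is a sum of $n^{o(1)}$ terms $\pm\ind\{x\ge z\}$, and each negative term has $z\in P$.
\item[(ii)] $H_a(x)=\ind\{x=a\}$ for $x\in G$.
\item[(iii)] For $x\in\cQ_{k+1}\setminus\cQ_k$ and uniform $a\in G$, we have $\E_aH_a(x)^2\le n^{o(1)}m^{1-\Phi_{d-k}}/n$.
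\end{enumerate}
\end{lemma}

\begin{proof}
We build functions $T_2,\dots,T_d$ satisfying (i), and set $H_a=T_d$. The function $T_k$ involves only $x_0,\dots,x_{k-1}$ and depends only on $a_0,\dots,a_{k-1}$. Start with
\[
T_2=\ind\{x_0\ge a_0\}-\ind\{x_0\ge a_0+1\},
\]
and put the $n$ points of the first axis in $P$. On $\kappa_2(a)$, this function equals $\ind\{x=a\}$.

To construct $T_{k+1}$, we work inside $\kappa_{k+1}(a)$, where the coordinates after $x_k$ are fixed. We therefore identify boxes with their projections on coordinates $0,\dots,k$. Fixing the positions of level $k$ one at a time, to legal values, defines a tree of boxes. It has degree at most $b^d$ and depth $O(\ell)$, and $\kappa_k(a)$ is a leaf.

For a node $v$, let $O_v$ be the indicator of the upper orthant, in coordinates $1,\dots,k$, at the lowest corner of $v$. On $\cQ_k\cap\kappa_{k+1}(a)$, we have $O_v=\ind_v$. Indeed, a point of this set outside $v$ differs from $v$ at some first position. The digit sums there are equal, so one of its digits is smaller.

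Write $T_k=T^+-T^-$, separating the positive and negative terms, and set
\[
T'=T^+O_{\kappa_k(a)}-T^-\Bigl(1-\sum_vO_v\Bigr).
\]
The sum runs over the siblings of the nodes on the path to $\kappa_k(a)$. A product of orthants is an orthant. So $T'$ satisfies (i), and its negative terms are those of $T_k$.

The difference $\Psi=T'-T_k\ind_{\kappa_k(a)}$ vanishes on $\cQ_k\cap\kappa_{k+1}(a)$. It is constant on the cells of a product partition with $n^{o(1)}$ cells. Hence, inside $\kappa_{k+1}(a)$, it is a sum of $n^{o(1)}$ signed indicators of dyadic boxes that miss $\cQ_k$, with repetitions allowed. This list of boxes can be chosen as a function of $a_0,\dots,a_k$.

Call a box \emph{popular} if it appears in the list with probability at least $1/n$. There are $n^{1+o(1)}$ popular boxes. Each is a signed sum of at most $2^d$ orthants. Add their apexes to $P$, padded with zeros. Obtain $T_{k+1}$ by subtracting the popular terms of $\Psi$ from $T'$. Inside $\kappa_{k+1}(a)$,
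\[
T_{k+1}=T_k\ind_{\kappa_k(a)}+\Psi_k,
\]
where $\Psi_k$ is the sum of the unpopular terms. Unrolling gives
\[
H_a=\ind\{x=a\}+\sum_{k=2}^{d-1}\Psi_k\ind_{\kappa_{k+1}(a)}.
\]
The $k$-th summand is supported in $\cQ_{k+1}\setminus\cQ_k$. This proves (ii).

For (iii), the point $x$ lies in $O(\log^dn)$ dyadic boxes. So $\Psi_k(x)\ne0$ with probability $\tO(1/n)$, and this event depends only on $a_0,\dots,a_k$. The event $x\in\kappa_{k+1}(a)$ fixes the free digits of the remaining coordinates of $a$. These are independent of $a_0,\dots,a_k$, and they match with probability at most $m^{1-\Phi_{d-k}}$.
\end{proof}

\begin{proposition}\label{prop:lowerd}
For $d\ge3$ and every $T$, some $O(1)$-Lipschitz margin has $R_T^*(g)\ge T^{\theta_d-o(1)}$.
\end{proposition}

\begin{proof}
Put $N_k=(db)^{\ell\Phi_{d-k}}=m^{\Phi_{d-k}}n^{o(1)}$, and define the penalty
\[
p(x)=\sum_{k=2}^{d-1}\frac{\ind\{x\notin\cQ_k\}}{N_k}.
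\]
In each coordinate, membership in $\cQ_k$ can change only on entering one of at most $N_k$ values. Define a measure $\sigma$ on the coordinate axes of the grid. For each $k$, it puts mass $1/N_k$ on each such value. It also puts a uniform probability measure on each axis. Its total mass is at most $d^2$. Along a grid edge, $p$ changes by at most the $\sigma$-mass of the value entered.

Let $\bar\mu$ be the equal mixture of four distributions: the point mass at the origin, the uniform distribution on $P$, the normalized $\sigma$, and the point mass at $(1,\dots,1)$. We embed the grid in $[0,1/2]^d$, starting at the origin. The distance between consecutive values of a coordinate is half the $\bar\mu$-mass of the upper slice. On the grid, $\bar F\in[1/4,3/4]$. There we set
\[
g=\frac{1-p/(8d^2)}{4\bar F}\in[1/6,1].
\]
Along an edge, $\bar F$ grows by at least $1/(4d^2)$ times the change in $p$. So $g$ is nonincreasing and $O(1)$-Lipschitz on the grid.

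Extend $g$ multilinearly to the bounding box of the grid, and to the cube by truncating coordinates. Then multiply by $\min\{1,2-2x_0\}$. The result is Lipschitz and nonincreasing. Every action other than $(1,\dots,1)$ has the same feedback as its downward rounding to the grid, and no larger margin. The action $(1,\dots,1)$ earns nothing and reveals nothing. Under $\bar\mu$, the optimum is $1/4$, and grid points have gap $p/(32d^2)$.

Let $\mu_a$ have CDF $\bar F+\varepsilon'H_a$ on the grid, with the total mass balanced at $(1,\dots,1)$. By Lemma~\ref{lem:spikes}(i), this is a distribution for a suitable $\varepsilon'=n^{-1-o(1)}$. Under $\mu_a$, the action $a$ earns at least $1/4+\varepsilon'/6$. Every other grid point earns at most $1/4$, by Lemma~\ref{lem:spikes}(ii) and because $\varepsilon'|H_a|=o(1/N_2)$.

Apply Lemma~\ref{lem:test} with $\varepsilon=\varepsilon'/6$, and with $\cS_a$ the set of actions that round down to $a$. On $G$, the average relative entropy is $O(\varepsilon^2m/n^2)$. On $\cQ_{k+1}\setminus\cQ_k$, it is at most $n^{o(1)}\varepsilon^2m/(nN_k)$, while the gap is $\Omega(1/N_k)$. So we may take $I=n^{o(1)}m/n^3$. Hence
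\[
R_T^*(g)\ge n^{-o(1)}\min\{T/n,\ n^3/m\}.
\]
Choose the largest $\ell$ with $n^4/m\le T$. Consecutive values of $n$ differ by a factor $n^{o(1)}$, so $n^3/m=T^{\theta_d-o(1)}$.
\end{proof}

\subsection{Two Agents}\label{sec:lower2}

We prove Theorem~\ref{thm:two}(c). Constants may depend on $\gamma$ and $\eta$.

\paragraph{The margin and the reference.}
For all sufficiently large $j$, let $U_j$ be the largest subinterval of $[\frac1{j+1},\frac1j]$ with endpoints in $2^{-j}\mathbb Z$. Set
\[
\tau(u)=\eta\,2^{-j\gamma}\,|\sin(\pi2^ju)|^\gamma\qquad(u\in U_j),
\]
and $\tau=0$ elsewhere. By scaling, each piece has $C^\gamma$ norm $O(\eta)$. The pieces vanish at their endpoints, as do their derivatives if $\gamma>1$. So $\tau$ has $C^\gamma$ norm $O(\eta)$.

Let $\bar\mu$ have an atom of mass $1/2$ at $(1,1)$. Let the rest be supported on $[0,1/4]^2$, with CDF
\[
\bar F(x)=\frac1{4(1-x_1-x_2)}
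\]
on this square. It consists of an atom at the origin, densities on the two axes, and a density of at least $1/2$ in the interior. The expected reward is at most $(1-\tau(x_1-x_2))/4$, with equality on the square. So the optimum is $1/4$.

\paragraph{The alternatives.}
Fix a large $j$, and put
\[
B=2^j,\qquad K=\bigl\lceil B^{(2-\gamma)/(2+\gamma)}\bigr\rceil,\qquad M=BK,\qquad\varepsilon'=\frac1{40B^2}.
\]
Note that $K^2M^\gamma=\Theta(B^2)$. The alternatives are the points $a$ with $a_1\in\frac1M\mathbb Z\cap[\frac18,\frac3{16}]$ such that $a_1-a_2$ lies in $\frac1B\mathbb Z$ and in the middle third of $U_j$. There are $\Theta(MB/j^2)$ of them.

Let $\Lambda(t)=\max\{1-|t|,0\}$. For each $a$, define three piecewise linear functions with values in $[0,1]$:
\begin{itemize}
\item $\phi$ has period $1/B$. It rises from $0$ to $1$ on $[a_1-\frac1M,a_1+\frac1M]$ and falls back over the rest of the period.
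\item $\psi$ rises from $0$ to $1$ on $[a_2-\frac1B,a_2+\frac1B]$, falls back over the next interval of length $K/B$, and vanishes elsewhere.
\item $\chi(x_1)=\Lambda((x_1-a_1)B/K)$.
\end{itemize}
Set
\[
H_a(x)=\varepsilon'\Bigl[\Lambda\bigl(M(x_1-a_1)\bigr)\Lambda\bigl(B(x_2-a_2)\bigr)+8\chi(x_1)\psi(x_2)\bigl(\phi(x_1)-\phi(x_2)\bigr)\Bigr].
\]
The first term is the spike, and $\cS_a$ denotes its support. The second term supplies the borrowed mass. It vanishes whenever $x_1-x_2\in\frac1B\mathbb Z$. Both terms are supported within distance $O(K/B)$ of $a$, hence inside the open square and the strip $x_1-x_2\in U_j$.

\paragraph{The alternatives are distributions.}
The mixed derivative of the spike is at least $-MB$. That of the second term is $8$ times
\[
\chi\psi'\phi'(x_1)+\chi'\psi'\bigl(\phi(x_1)-\phi(x_2)\bigr)-\chi'\psi\phi'(x_2).
\]
We have $-2B\le\phi'\le M/2$, $-B/K\le\psi'\le B/2$ and $|\chi'|\le B/K$. So each of the three summands is at least $-B^2$, and the last is at least $-B^2/2$. On $\cS_a$, the first is at least $MB/8$, which pays for the spike. Therefore $\partial_1\partial_2H_a\ge-20B^2\varepsilon'=-1/2$, and $\bar F+H_a$ is the CDF of a distribution $\mu_a$.

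\paragraph{Gaps.}
Let $\delta$ be the distance from $x_1-x_2$ to $\frac1B\mathbb Z$. In the strip, $\gap(x)\ge\eta\delta^\gamma/4$ and $|\phi(x_1)-\phi(x_2)|\le\min\{1,M\delta\}$. Under $\mu_a$, the action $a$ earns at least $1/4+\varepsilon'/2$.

An action outside $\cS_a$ earns at most $1/4+\varepsilon'/4$. This is immediate outside the support of $H_a$, and when $M\delta\le1/32$. In the remaining case, $\gap(x)=\Omega(M^{-\gamma})=\Omega(K^2\varepsilon')$, which exceeds $8\varepsilon'$ for large $j$.

\paragraph{Information.}
Fix $x$. It lies in $\cS_a$ for $O(1)$ alternatives. The function $\phi$ depends only on the class of $a_1$ modulo $1/B$, and there are $K$ classes. In each class, $\chi(x_1)\psi(x_2)\ne0$ for $O(K^2)$ alternatives.

Modulo the period, $x_1$ and $x_2$ are at distance $\delta$. The rising part of $\phi$ meets the segment between them for $O(1+M\delta)$ classes. For the other classes, $|\phi(x_1)-\phi(x_2)|\le2B\delta$. So the sum of $(\phi(x_1)-\phi(x_2))^2$ over the classes is
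\[
O\bigl(\min\{M\delta,(M\delta)^2\}\bigr)=O\bigl((M\delta)^\gamma\bigr).
\]
Since $H_a$ vanishes outside the strip and $K^2M^\gamma=\Theta(1/\varepsilon')$, we get
\[
\sum_aH_a(x)^2=O\bigl(\varepsilon'(\varepsilon'+\gap(x))\bigr).
\]
On the square, $\bar F\in[1/4,1/2]$, so relative entropy is $O(H_a(x)^2)$. Lemma~\ref{lem:test} applies with $\varepsilon=\varepsilon'/4$ and $I=O(j^2/(KB^4))$. It gives
\[
R_T^*(g)=\Omega\bigl(\min\{T/B^2,\ KB^4/j^2\}\bigr).
\]
Choose $j$ with $KB^6=\Theta(T)$. Then $KB^4=\Theta(T^{(10+3\gamma)/(14+5\gamma)})$ and $j=O(\log T)$.\qed

\section{Proofs of the Main Theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Proposition~\ref{prop:general} supplies the hypothesis of Lemma~\ref{lem:reduce} with $\beta=1-1/\Phi_{d+1}$. For this value, $(2+\beta)/(3+\beta)=\theta_{d+1}$. Theorem~\ref{thm:cert} with $\delta=1/T$ gives the upper bound.

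The lower bound is Proposition~\ref{prop:lowerd} for $d\ge3$, and it follows from Theorem~\ref{thm:two}(c) for $d=2$. Scaling the margin by a constant makes it $1$-Lipschitz and scales the regret by the same constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Apply Lemma~\ref{lem:reduce} and Theorem~\ref{thm:cert}. For (a), use Proposition~\ref{prop:smooth} and $\beta=0$. For (b), use Proposition~\ref{prop:lip} and $\beta=3/10$. Part (c) was proved in Section~\ref{sec:lower2}. Its exponent exceeds $2/3$ for every $\gamma<2$, and equals $13/19$ at $\gamma=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adv}]
We extract a certificate from the stochastic algorithms. Fix $\bar\mu$. For each power of two $t\le T$, run on $\bar\mu$ an algorithm with regret $O(t^\alpha)$ at horizon $t$. Let $w_t(x)$ be the expected number of rounds whose action rounds down to $x\in\cX$. This rounding preserves the feedback and changes expected rewards by $O(1/T)$. Hence $\sum w_t=t$ and $\sum w_t\gap=O(t^\alpha)$.

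Fix $\mu$ and $a\in\cX$. Write $h(x)=h(F_\mu(x),\bar F(x))$ and $\Delta=r_\mu(a)-r^*$. We claim that, for a constant $C\ge1$,
\begin{equation}\label{eq:transfer}
\sum_xw_t(x)h(x)\le\frac1{128}\quad\Longrightarrow\quad\Delta\le Ct^{\alpha-1}.
\end{equation}
Stop the run just before $\sum_sh(x_s)$ would exceed $1/32$. Under $\bar\mu$, it is not stopped with probability at least $3/4$. The square root of the likelihood ratio, divided by $\prod_s(1-h(x_s))$, is a martingale of mean one. So the two laws of the stopped history have Hellinger affinity at least $31/32$, and total variation distance at most $1/4$.

Under $\mu$, the run is therefore not stopped with probability at least $1/2$. On this event, $\sum_s|F_\mu(x_s)-\bar F(x_s)|\le\sqrt t$, so the sum of the gaps under $\mu$ is at least $t\Delta-\sqrt t-O(1)$. This sum is always nonnegative and has expectation $O(t^\alpha)$, which proves~\eqref{eq:transfer}.

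Let $W=256\,C\sum_tt^{\alpha-1}w_t$. Then $\sum W=O(T^\alpha)$ and $\sum W\gap=\tO(T^{2\alpha-1})$. If $\Delta>2CT^{\alpha-1}$, take the least power of two $t$ with $Ct^{\alpha-1}<\Delta$. Then $t\le T$, and~\eqref{eq:transfer} gives $\sum Wh\ge2Ct^{\alpha-1}\ge\Delta$. So $W$ is an $\tO(T^\alpha)$-certificate, and Theorem~\ref{thm:cert} applies.
\end{proof}

\section{Open Problems}

\begin{itemize}
\item \textbf{Exact exponents.} The Lipschitz exponent lies in $[13/19,23/33]$ for two agents, and in $[\theta_d,\theta_{d+1}]$ for more. We do not know its value in either case.
\item \textbf{Affine margins.} Theorem~\ref{thm:dim} bounds the regret of multilateral profit from above. Our hard instances use the margin to compensate for an irregular reference distribution, which an affine margin cannot do. It is open whether the profit exponent follows a similar exponential law.
\item \textbf{Running time.} Algorithm~\ref{alg} solves a convex program of size $T^{O(d)}$ in each round. It would be useful to obtain the same rates with simpler updates.
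\end{itemize}

\end{document}
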